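\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\psd{\mathrm{Psd}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}

\begin{document}

\title{Saturated preorderings on unbounded plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimpri\v c, Kuhlmann and Marshall proved a saturation theorem for compact plane sets whose boundary has one of four local shapes. We treat unbounded sets, with no hypothesis on the singularities of the boundary. For a basic closed set which contains a half-strip and is the closure of its interior, we give necessary and sufficient geometric conditions for a reduced system of generators to generate a saturated preordering. The conditions remain sufficient without the half-strip. As an application, we determine the unbounded convex plane sets whose nonnegative polynomials form a finitely generated preordering.
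\end{abstract}
\maketitle

\section{Introduction}

A finite set $S\subseteq\R[x,y]$ defines the set $K_S\subseteq\R^2$ on which all its members are nonnegative. It also generates a \textbf{preordering} $T_S$, consisting of the sums of terms $\gamma p^2$, where $p$ is a polynomial and $\gamma$ is a product of members of $S$. One calls $T_S$ \textbf{saturated} when it equals $\psd(K_S)$, the set of all polynomials nonnegative on $K_S$.

Scheiderer \cite{S3} proved saturation for compact sets bounded by nonsingular curves meeting transversally. Cimpri\v c, Kuhlmann and Marshall \cite[Cor.~6]{CKM} extended this, for irreducible generators, by admitting two kinds of tangency. Further local results are in \cite{S4} and \cite{F}.

For unbounded sets, saturation fails as soon as $K_S$ contains a two-dimensional cone \cite[Rem.~6.7]{S1}. The first positive example, $S=\{x,1-x,y,1-xy\}$, is in \cite{S3}. The principal positive result is due to Marshall \cite{M}:

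\begin{thm}\label{strip}
The preordering of $\R[x,y]$ generated by $x$ and $1-x$ is saturated.
\end{thm}

Nguyen and Powers \cite{NP} extended this to $U\times\R$, with $U\subseteq\R$ compact, and to the part of $U\times\R$ above the graph of a polynomial. They gave negative examples, generalizing one of Netzer, and asked about products $U\times U'$. See \cite{SW} for cylinders over curves and \cite{EP} for degree bounds.

Our main result, Theorem \ref{main}, decides saturation whenever the generators are irreducible (or, more generally, reduced) and $K_S$ is the closure of its interior and contains a half-strip. Arbitrary boundary singularities are allowed, both in the plane and at infinity. The sufficiency part does not need the half-strip. It therefore covers Theorem \ref{strip}, Scheiderer's example, and the compact examples $\{x,1-x,y,x^2-y\}$ and $\{1+x,1-x,y,x^2-y\}$ of \cite{CKM}. It rests on Theorem \ref{formal}, which extends the power series theorem of \cite{CKM} and adds exact degree bounds. In Section \ref{appl} we answer the question of Nguyen and Powers for sets without isolated points, and we settle the case of unbounded convex sets.

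Several ideas are borrowed. Representing a polynomial near each vertical line and then patching is Marshall's strategy, and our patching uses an order unit in the spirit of \cite{BSS}. Adjoining square roots of the generators and estimating the values of roots are used in \cite{CKM}. Condition (B) below is a fibrewise form of the natural generators of \cite{KM}; compare \cite[\S5]{KMS}.

\section{Saturation over a compact base}\label{sat}

We write $\deg$ for the degree in $y$, and the words linear and quadratic refer to this degree. We make two standing assumptions.
\begin{itemize}
\item $K=K_S$ is nonempty and is the closure of its interior.
\item $S$ is \textbf{reduced}: the product of its members outside $\R[x]$ is square-free and has no nonconstant factor in $\R[x]$.
\end{itemize}
Any set of pairwise nonproportional irreducible polynomials is reduced, in every affine coordinate system.

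Let $U$ be the closure of the projection of $K$ to the $x$-axis, and put $K(c)=\{y\mid (c,y)\in K\}$. Call $S$ \textbf{odd} if it has a member of odd degree, and \textbf{even} otherwise. The \textbf{gaps} of $K(c)$ are the components of $\R\setminus K(c)$; if $S$ is even, two unbounded components count as one gap. A polynomial $g$ \textbf{defines} a gap if that gap equals $\{y\mid g(c,y)<0\}$. A quadratic $g\in S$ is \textbf{active} if it defines a gap for infinitely many $c\in U$.

Let $\overline K$ be the closure of $K$ in $\R\times\P^1(\R)$. A \textbf{pinch point} is a point of $\overline K$ which is the only point of $\overline K$ on its vertical line. Near $y=\infty$ we use the coordinates $x,1/y$.

\begin{thm}\label{main}
The following conditions together imply that $T_S$ is saturated. If $K$ contains a half-strip $[a,b]\times[y_0,\infty)$, $a<b$, they are also necessary.
\begin{enumerate}
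\item[(A)] $U$ is bounded, and $S\cap\R[x]$ generates the preordering $\psd(U)$ of $\R[x]$.
\item[(B)] For all but finitely many $c\in U$, each gap of $K(c)$ is defined by a linear or quadratic member of $S$.
\item[(C)] If an active $g$ defines a gap of $K(x)$ for $x$ immediately to one side of an interior point of $U$, then immediately to the other side $\{y\mid g(x,y)<0\}$ is a gap or is empty. A reducible active $g$ defines a gap for all but finitely many $c\in U$.
\item[(D)] At each pinch point $P$, say on the line $x=c$, one of the following holds:
\begin{enumerate}
\item[(1)] $c$ is interior to $U$, and $\overline K$ contains a solid triangle with vertex $P$;
\item[(2)] $c$ is an endpoint of $U$, and some quadratic $g\in S$ defining gaps near $c$ has $g(c,y)\le0$ for all $y$ and a discriminant with a simple zero at $c$;
\item[(3)] the convex cone generated by $1$ and the $g(c,y)$, for $g\in S$ linear, is a half-plane in $\R+\R y$.
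\end{enumerate}
\item[(E)] Let $c\in\C\setminus U$. The discriminant of each reducible active $g$ is nonzero at $c$. If $S$ is odd, then $g(c,y)$ is nonconstant for some linear $g\in S$.
\end{enumerate}
\end{thm}

To state the local result, put $A=\R[[t]]$ and $k=\R((t))$. Let $\nu$ be the valuation, with $\nu(t)=1$, and let $R_+,R_-$ be the real closures of $k$ in which $t>0$, resp.\ $t<0$. We call $\P^1(R_+)$ and $\P^1(R_-)$ the two \textbf{sides}. We work on their disjoint union (the two-sided case) or on $\P^1(R_+)$ alone (the one-sided case). Each point has a residue in $\P^1(\R)$. A \textbf{form} is a homogeneous polynomial in $y,z$. A form over $A$ is primitive if its reduction modulo $t$ is nonzero.

Let $\Sigma$ be a finite set of primitive forms, consisting of nondegenerate quadratic forms $q_i$ and, possibly, linear forms $\ell_j$. The \textbf{holes} are the sets $\{q_i<0\}$ and, if there are linear forms, the set
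\[
H_0=\{\ell_i\ell_j<0\text{ for some }i,j\}.
\]
Let $L$ be the complement of their union. Assume that the holes are nonempty and pairwise disjoint, and that on each side considered $L$ is nonempty and has no isolated point. Call $L$ \textbf{pinched} if all its points have the same residue $P$; we then choose coordinates so that $P$ is $y=0$. A \textbf{term} is a form $\gamma p^2$, where $p$ is a form over $A$ and $\gamma$ is a product of members of $\Sigma$ (of $\Sigma\cup\{t\}$ in the one-sided case).

\begin{thm}\label{formal}
Suppose that $L$ is not pinched, or that it is pinched and one of the following holds:
\begin{enumerate}
\item there are two sides, and $y/(tz)$ has infinitely many residues on $L$;
\item there is one side, and some $q_i$ has negative semidefinite reduction and a discriminant of value $1$;
\item the reductions of the $\ell_j$ generate a half-plane as a convex cone.
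\end{enumerate}
Then every form of even degree over $A$ which is nonnegative on $L$ is a sum of terms of the same degree.
\end{thm}

\begin{rem}
Take nonempty finite families $a_i,b_j\in tA$ such that every $b_j-a_i$ is a nonzero square. By Weierstrass preparation and case (3), applied to the forms $z$, $y-a_iz$, $b_jz-y$, the elements $y-a_i$ and $b_j-y$ generate a saturated preordering of $\R[[t,y]]$. If $t$ is added as a generator, it is enough that $a_i<b_j$ in $R_+$. This contains \cite[Th.~4]{CKM}, and also cases (iii) and (iv) left undecided at the end of that paper.
\end{rem}

Theorem \ref{formal} is proved in Section \ref{proof}, and the necessity of (A)--(E) in Section \ref{nec}. Here we deduce their sufficiency.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $0\ne f\in\psd(K)$. Since $K$ is the closure of its interior, we may assume that $f$ is square-free and is divisible by no member of $S\setminus\R[x]$. Write $f=f_0f_1$, where $f_0$ collects the linear factors of reducible active quadratics which divide $f$, and put $e=\deg f_0$.

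Put $d=\deg f$, except that $d=\deg f+1$ if $S$ is even and $\deg f$ is odd. In this exceptional case almost all $K(c)$ are bounded, since a generic unbounded fibre would be unbounded in both directions. We have $d\ge2e$, because $f(c,y)$, as a form of degree $d$, has an even number of roots in the closure of each gap defined by a quadratic.

Let $E$ be the $\R[x]$-module of multiples of $f_0$ of degree at most $d$, and let
\[
V=\{h\in E\mid |h|\le Cf\text{ on $K$ for some real }C\}.
\]
The form of degree $d-e$ attached to $f_1$ vanishes on no nonvertical arc of $\overline K$, so its zeros in $\overline K$ lie on finitely many vertical lines. The \L ojasiewicz inequality on the compact set $\overline K$ gives $\rho E\subseteq V$ for some $0\ne\rho\in\R[x]$. Let $M\subseteq T_S$ consist of the sums of those products $s\gamma p^2$ which lie in $V$, where $s\in\psd(U)$ and $\gamma$ is a product of members of $S\setminus\R[x]$.

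\smallskip
Claim 1: Let $\m$ be a maximal ideal of $\R[x]$, with completion $\widehat A$, and let $h\in V$ be nonnegative on $K$. Then $h$ is a sum of products $s\gamma p^2$ of degree at most $d$, with $p\in\widehat A[y]$, such that each linear factor of $f_0$ divides $\gamma$ or $p$.

Suppose first that $\m=(x-c)$ with $c\in U$. Put $t=\pm(x-c)$, with $t>0$ on the side of $U$ if $c$ is an endpoint. In that case $t$ lies in $\psd(U)$ up to the square of a unit of $A$. Let $\Sigma$ consist of the homogenizations of the quadratics defining gaps near $c$ and, if $S$ is odd, of $z$ and the homogenized linear members of $S$. By (B), (C) and the Transfer Principle, the holes are disjoint and $L$ is the fibre of $\overline K$ over $c\pm t$. By (D), Theorem \ref{formal} applies.

For even $d$, apply it to the form of degree $d$ attached to $h$. For odd $d$, first multiply by a linear $\ell\in\Sigma$ vanishing at an endpoint of $H_0$. All terms vanish there, so $\ell$ is a factor of $\gamma$ or of $p$, and we can cancel it. By (C), each linear factor of $f_0$ vanishes at a point of $L$, so it divides $\gamma$ or $p$ for the same reason.

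For any other $\m$ we have $-1\in\psd(U)\cdot\widehat A^2$, so it is enough that the products in question span $E\otimes\widehat A$. If $g=\ell\ell'$ is active, then $\ell^2$ and $g$ span $\ell(\widehat A+\widehat Ay)$ by (E). The polynomials of degree at most $d-2e$ are spanned by squares and, if $d$ is odd, their products with the linear member supplied by (E). This proves the claim.

\smallskip
Claim 2: In the same situation, $h\in M+\m V$.

Approximate each $p$ to high $\m$-adic order by a polynomial, keeping its degree bound and its factors from $f_0$. This gives products $\tau_i\in E$. Choose $\chi\in1+\m$ divisible by the part of $\rho$ prime to $\m$. Then $\chi^2(\sum\tau_i-h)\in\m\rho E\subseteq\m V$. The $\chi^2\tau_i$ are nonnegative on $K$ and their sum is in $V$, so each is in $V$. Since $h\equiv\chi^2h$ modulo $\m V$, the claim follows.

\smallskip
The finitely generated module $V$ is spanned by its nonnegative elements. By Claim 2 and Nakayama's Lemma it has generators $u_1,\dots,u_r\in M$. Choose $\eps>0$ with $f-\eps\sum u_i\ge0$ on $K$. For each $c\in U$, Claim 2 gives
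\[
f=m_c+\sum_i b_{ci}u_i,\qquad m_c\in M,\quad b_{ci}\in\R[x],\quad b_{ci}(c)=\eps .
\]
Finitely many of the open sets $\{b_{c1}>0,\dots,b_{cr}>0\}$ cover $U$. Approximating a subordinate partition of unity, we obtain polynomials $\varphi_c$ with $\sum\varphi_c=1$ such that the $\varphi_c$ and the $\sum_c\varphi_cb_{ci}$ are positive on $U$. Hence
\[
f=\sum_c\varphi_cm_c+\sum_i\Big(\sum_c\varphi_cb_{ci}\Big)u_i\in M. \qedhere
\]
\end{proof}

\section{Application to products and convex sets}\label{appl}

The natural generators of a closed semialgebraic subset of the line are $x-a$ for a least element $a$, $b-x$ for a greatest element $b$, and $(x-a)(x-b)$ for each bounded complementary interval $(a,b)$. They generate a saturated preordering \cite{KM}, \cite[Prop.~1]{NP}. The next result answers the question at the end of \cite[\S2]{NP} for sets without isolated points.

\begin{cor}
Let $U,U'\subseteq\R$ be nonempty closed semialgebraic sets without isolated points, with $U$ compact. The natural generators of $U$ in $x$ and of $U'$ in $y$ generate $\psd(U\times U')$.
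\end{cor}

\begin{proof}
The gaps do not depend on $x$, the discriminants and leading coefficients are nonzero constants, and there is no pinch point. So (A)--(E) hold.
\end{proof}

\begin{cor}\label{convex}
Let $K\subseteq\R^2$ be closed, convex, semialgebraic and unbounded, with nonempty interior. Then $\psd(K)$ is a finitely generated preordering if and only if, in suitable affine coordinates,
\[
K=\{a\le x\le b,\ \alpha_i(x)y\ge\beta_i(x),\ i=1,\dots,r\}
\]
for some $a,b\in\R$, $r\ge0$ and $\alpha_i,\beta_i\in\R[x]$.
\end{cor}

\begin{proof}
We may assume that $K$ contains an upward half-strip. The proofs of (A) and (B) in Section \ref{nec} do not use that $S$ is reduced. So either of the two conditions implies that $K$ agrees, off finitely many vertical lines, with a set $K'=\{a\le x\le b,\ g_i\ge0\}$, where $[a,b]=U$ and the $g_i$ are linear and nonnegative on $K$.

The irreducible linear factor of $g_i$ has no zero in the interior of $K$, since $g_i$ would change sign there. By convexity it has constant sign on $K$, so we may take the $g_i$ irreducible and nonproportional. At any point of $K'$, increasing $y$ then makes every $g_i$ strictly positive. Thus $K'$ is the closure of its interior, and $K'=K$.

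It remains to find generators. If there is no $g_i$, take $S=\{x-a,b-x\}$. Otherwise $K$ is bounded below by convexity, and we take $S=\{x-a,b-x,y+C,g_1,\dots,g_r\}$ with $C$ large. Conditions (A), (B), (C) and (E) are clear. Over a pinch point $K(c)$ is empty, so some $g_i(c,y)$ is a negative constant and (D)(3) holds.
\end{proof}

Thus a half-strip with a parabolic cap has a finite saturated description, and one with a semicircular cap has none. Here are three further consequences of Theorem \ref{main}.

\begin{enumerate}
\item[(i)] If $\varphi\in\R[x]$ is not a square, $\{1+x,1-x,y^2-\varphi(x)\}$ generates a saturated preordering, whatever the singularities of the curve.
\item[(ii)] For $n\ge1$, $\{1+x,1-x,x^ny-1\}$ generates a saturated preordering exactly when $n=1$. For even $n$, adding the generator $y$ restores saturation.
\item[(iii)] $S=\{x-x^2,xy-1\}$ violates (D), although saturation is asserted in Example 1 of the arXiv version of \cite{NP}. Indeed $y\notin T_S$, because every linear element of $T_S$ has leading coefficient divisible by $x$. Again, adding $y$ restores saturation.
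\end{enumerate}

\section{Proof of Theorem \ref{formal}}\label{proof}

We treat the two-sided case first. A nonzero element of $k$ has the same sign on both sides exactly when its value is even, and it is a square if both signs are positive. Every finite extension of $k$ is isomorphic to $\R((s))$ or $\C((s))$. So an irreducible form has either no real root or exactly two, counting both sides together. A rational function over $k$ has the same $\nu$-value and the same residue at these two roots.

\begin{lem}\label{conic}
Let $F$ be a form over $k$.
\begin{enumerate}
\item Let $q$ be a nondegenerate quadratic form which is negative definite on neither side. If $F$ has even degree and is nonnegative on $\{q\ge0\}$, then $F=\sigma_0+q\sigma_1$, with $\sigma_0,\sigma_1$ sums of squares of forms over $k$.
\item Let $\ell_1,\dots,\ell_r$ be linear forms, not all proportional, such that the cone $\{\ell_1\ge0,\dots,\ell_r\ge0\}$ has interior points in both $R_+^2$ and $R_-^2$. If $F\ge0$ on these cones, then $F$ is a sum of forms $\gamma p^2$, with $\gamma$ a product of the $\ell_j$ and $p$ a form over $k$.
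\end{enumerate}
\end{lem}

\begin{proof}
A binary form nonnegative on both sides is a sum of squares, by the theorems of Artin and Cassels. A nonsingular conic with points over both $R_+$ and $R_-$ has a $k$-point, by Springer's theorem on quadratic forms over $k$; see \cite[Ch.~VI, IX]{L}. Its homogeneous coordinate ring is therefore the even part of a ring of binary forms. So a nonnegative element of even degree in this coordinate ring is a sum of squares.

For (1), apply this to the conic $w^2=q$ and average over $w\mapsto-w$. For (2) with three pairwise independent forms, put $\ell_j=w_j^2$. The linear relation between the $\ell_j$ defines the conic, and we average over the sign changes of the $w_j$. Two independent forms are handled by adjoining their sum.

For general $r$, consider an irreducible factor $W$ of $F$ of odd multiplicity, with real roots $\alpha,\beta$. Neither is interior to the cone. After renumbering, $\ell_1\ell_2(\alpha)\le0$ with $\ell_1,\ell_2$ independent. Two of the forms have weakly opposite signs at $\beta$, so $\ell_1\ell_j(\beta)\le0$ for some $j$. Then $W$ has no root inside the cone defined by $\ell_1,\ell_2,\ell_j$, and the case already proved applies to a scalar multiple of $W$. The other factors give sums of squares. The remaining scalar is positive on both sides, hence a square.
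\end{proof}

A \textbf{vertex} $v$ is a coordinate $u$ on $\P^1_k$, taken up to the action of $\mathrm{GL}_2(A)$. The vertices form the usual tree \cite[Ch.~II]{Se}, in which $u$ is adjacent to $u/t$. The residue classes of $u$ in $\P^1(\overline k)$ are the \textbf{directions} at $v$, and every other vertex lies in one of them. Write $\nu_v$ for the Gauss valuation of $k(u)$, and $\xi$ for the vertex $y/z$.

A form $F$ of even degree $d$ is \textbf{even} or \textbf{odd at} $v$ according to the parity of $\nu_v(F/z^d)$. In almost every real direction at $v$, its signs on the two sides agree in the first case and differ in the second. Also,
\begin{equation}\label{dom}
|\tau|\le|F|\text{ in infinitely many directions at }v\ \Longrightarrow\ \nu_v(\tau/F)\ge0 .
\end{equation}
In particular, suppose in Lemma \ref{conic} that the generators are primitive, that $F$ is defined over $A$, and that the set in question has infinitely many residues. Then \eqref{dom} at $\xi$ and Gauss's Lemma show that the representation is defined over $A$.

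Now let $F\ne0$ be as in the theorem. Suppose that $r\in k(y/z)$, that $Fr$ is a form over $A$, and that $r$ has no pole on $L$ and satisfies $\nu(r)\ge0$ there. Then $|r|$ attains a maximum on each side of $L$, so it is bounded by a real number. For small real $\eps>0$, $F$ is the average of the nonnegative forms $F(1\pm\eps r)$, and it suffices to treat these. We call this step \textbf{perturbing by} $r$. Our aim is to reach forms in which no irreducible factor has roots in the closures of two different holes.

\smallskip
The closures of the holes are disjoint. Call a hole \textbf{rational} if its endpoints lie in $\P^1(k)$. A rational hole is an arc on each side, and each of its endpoints lies in its closure on both sides. Any other hole is an arc on one side only. Call $v$ \textbf{balanced} if, for almost every real direction at $v$, the real points of that direction on both sides all lie in $L$ or all lie in a single hole. This holds if the $q_i$, and the products of two $\ell_j$ vanishing at endpoints of $H_0$, are even at $v$. Thus $\xi$ is balanced.

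We shall use the following observation. Suppose that $a,a',b,b'\in k$ satisfy $a,a'<b,b'$ on both sides, and that each of $a-a'$ and $b-b'$ is zero or has different signs on the two sides. Then
\begin{equation}\label{horn}
\nu(b-a)\text{ is even and is less than }\nu(a-a')\text{ and }\nu(b-b').
\end{equation}
Indeed, $b-a$, $b-a'$ and $b'-a$ have even value, while a nonzero $a-a'$ or $b-b'$ has odd value.

Let $H=\{q_i<0\}$ be rational, and let $H'$ be another rational hole. Choose $u$ with $H=\{u>0\}$. The endpoints of $H'$ are negative on both sides, so their values are even. Let $2m\le2m'$ be the least and greatest of these values. For $m\le j<m'$, we call the annulus $\{2j<\nu(u)<2j+2\}$ a \textbf{bridge}, with \textbf{ends} $u/t^{2j}$ and $u/t^{2j+2}$. Its real points lie in $H\cup H'$, and both complementary discs meet $L$. Its ends are balanced, since $q_i$ is $-u$ times a square and the other relevant forms are nonnegative on $H$. Its middle vertex is not balanced.

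If an irreducible form has real roots in both $\overline H$ and $\overline{H'}$, these roots lie in a bridge. For they have a common value in $[2m,2m']$, and this is not an even integer, since $u$ has opposite signs at them.

If $L$ is pinched, one hole $H^*$, the \textbf{large} hole, contains all real points with residue other than $P$. It is rational. We single out a vertex $v^*$ as follows.
\begin{itemize}
\item In case (1), let $v^*=y/(tz)$.
\item In case (3), $H^*=H_0$. Put $u=\ell/\lambda$, where $\ell,\lambda\in\Sigma$ are linear, $\ell$ vanishes at an endpoint of $H_0$, and the reduction of $\lambda$ is nonzero at $P$. The complement of $H_0$ is an interval $[a,b]$ on one side and $[a',b']$ on the other, and \eqref{horn} applies. Put $\delta=\nu(b-a)$ and $v^*=u/t^\delta$. We add the annuli $\{2j<\nu(u)<2j+2\}$, $0\le j<\delta/2$, as \textbf{extra} bridges. They join $\xi$ to $v^*$.
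\end{itemize}
In both cases all endpoints of holes are finite in the coordinate $v^*$, so the relevant forms are even there and $v^*$ is balanced. Moreover $L$ meets at least two directions at $v^*$. Let $\mathcal V$ be the finite set of ends of all bridges.

\smallskip
Claim 1: No vertex of $\mathcal V\cup\{\xi\}$ lies inside a bridge. If $F$ is odd at $v\in\mathcal V$, then each direction at $v$ which meets $L$ or contains $\xi$ contains a bridge with end $v$.

Inside an ordinary bridge, only the middle vertex sees $L$ in two directions, and it is not balanced. So such a bridge contains no end of an ordinary bridge, and it does not contain $\xi$ if $L$ is not pinched. If $L$ is pinched, it does not contain $v^*$, and hence misses the whole segment from $v^*$ to $\xi$. The first assertion is clear for extra bridges.

The second assertion is clear for ends of extra bridges other than $v^*$. At any other $v\in\mathcal V$ where $F$ is odd, $L$ meets only finitely many directions, since $v$ is balanced. The circle of real directions is then covered by the arcs of at least two rational holes, and $L$ meets only the junctions of these arcs. At a junction of $H=\{u>0\}$ and $H'$ we have $v=u/t^{2j}$, and we may assume that the junction is the direction of $u=0$. Then $H'$ has an endpoint of value at most $2j$ and one of greater value. This gives the required bridge. Finally, the direction containing $\xi$ meets $L$ unless $v=v^*$. At $v^*$ it contains an extra bridge in case (3), while in case (1) $F$ is even at $v^*$.

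\smallskip
Claim 2: We may assume that $F$ is even at every $v\in\mathcal V$.

Write a bridge as $\{0<\nu(u)<2\}$. Let $W\in A[u]$ be the monic polynomial whose roots are the roots of $F$ in the bridge, and put $e=\deg W$ and $j=\nu(W(0))$. If $e>0$ then $0<j<2e$. The parities of $F$ at the two ends differ exactly when $j$ is odd.

Let $\Xi\subseteq\mathcal V$ be a maximal set, connected by bridges, of vertices at which $F$ is odd. Consider the bridges with exactly one end in $\Xi$, with data $u_i,W_i,e_i$, oriented so that $\Xi$ lies in $\{\nu(u_i)\le0\}$. By Claim 1, the path from $\Xi$ to a point of $L$, or to a vertex of $(\mathcal V\cup\{\xi\})\setminus\Xi$, crosses one of these bridges. The function $u_i^{e_i}/W_i$ has value $0$ on $\{\nu(u_i)\le0\}$ and value at least $1$ on $\{\nu(u_i)\ge2\}$. Hence
\[
r=t^{-1}\prod_i u_i^{e_i}/W_i
\]
has value $-1$ on $\Xi$, and nonnegative value on $L$ and at the other vertices of $\mathcal V\cup\{\xi\}$. If $\xi\in\Xi$ then $t$ divides $F$, so $Fr$ is always defined over $A$. Perturbing by $r$ makes $F$ even on $\Xi$ and changes no other parity on $\mathcal V$. The claim follows by induction.

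\smallskip
Claim 3: We may assume, in addition, that $F$ has no root in any bridge.

In the notation above, $j$ is now even. If $e>0$, perturb by $u^{j/2}/W$, which has nonnegative value off the bridge. This replaces $W$ by $W\pm\eps u^{j/2}$, whose Newton polygon has vertices $(0,j)$, $(j/2,0)$, $(e,0)$. The new roots have value $2$ or $0$, and their directions at the corresponding end vary with $\eps$. By Claim 1 they lie in no bridge for almost all small $\eps$. The parities on $\mathcal V$ are unchanged, so we can clear the bridges one at a time.

\smallskip
Claim 4: We may assume, in addition, that no irreducible factor of $F$ has roots in the closures of two different holes.

By Claim 3, one of two such holes, say $G$, is not rational. We may suppose that $G$ lies on the positive side. Its form is positive definite on the negative side. Completing the square gives $G=\{u^2<\eta t\}$, where $u=y/(t^nz)$, $n\ge0$, and $\eta$ is a positive unit.

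No other hole has a point of its closure with $\nu(u)=1/2$ on the positive side. Such a hole would have an endpoint of value $1/2$. It would then be the interval between this endpoint and its conjugate, and so would meet $G$. A factor with roots of value $1/2$ has even degree, so its real roots lie on a single side. It follows that the offending factor has its roots in the disc $\Delta_G=\{\nu(u)>1/2\}$, one in $G$ and one in the closure of a hole $H$ on the negative side.

If $H$ is rational, its endpoints have $\nu(u)\le0$, since the other $k$-points lie in $G$. If $H$ is not rational, the discs $\Delta_G$ and $\Delta_H$ meet, and by symmetry we may assume $\Delta_G\subseteq\Delta_H$. In either case, for some real $\eta'>0$, the set $\{u^2<\eta'|t|\}$ lies in $G$ on the positive side and in $H$ on the negative side.

Let $W\in A[u]$, monic of degree $e$, collect the roots of $F$ in $\Delta_G$. The form $F$ has an even number of roots in $\overline G$, and by the preceding remarks each factor of odd multiplicity with roots of value $1/2$ has zero or two of them. So $e$ is even. Perturb by $t^{e/2}/W$. The roots of $W\pm\eps t^{e/2}$ have value $1/2$ and small leading coefficient. Each new real factor therefore has both roots in $G$ or both in $H$, and no root enters an extra bridge. The number of offending factors has decreased, which proves the claim.

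\smallskip
We can now write $F=c\,\sigma\prod_HF_H$. Here $c\in A$, $\sigma$ is a primitive sum of squares over $A$, and $F_H$ is primitive with all its real roots in $\overline H$. Counting the roots in an arc of $H$ shows that $F_H$ has even degree. So $F_H$ has constant sign on each side of the complement of $H$. If $H$ is not large, this complement contains infinitely many residue classes on both sides. Then $\pm F_H$ is nonnegative on it and is a sum of terms, by Lemma \ref{conic} and \eqref{dom}. If $L$ is not pinched, the remaining scalar is a square and we are done. It remains to deal with the large hole.

\smallskip
\emph{Case} (3). Here $\xi\in\mathcal V$, so $\pm c$ is a square. Let $W$ be a real irreducible factor of $F_{H_0}$. Suppose that its roots have residue $P$. They avoid the extra bridges, so $\nu(u)$ is an even integer or at least $\delta$ at these roots. By \eqref{horn}, both roots lie below the complement of $H_0$, or both lie above it. Let $\ell',\ell''\in\Sigma$ vanish at the corresponding endpoints on the two sides. Then $\pm W\ge0$ on the cone defined by $\ell',\ell'',\lambda$.

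If the roots have another residue, take instead $\ell',\ell''\in\Sigma$ whose reductions span the two boundary rays of the half-plane. For a large real $N$, $\pm W\ge0$ on the cone defined by $\lambda+N\ell'$ and $\lambda+N\ell''$. In both situations the cone has infinitely many residues. So $\pm W$ is a sum of terms, and hence so is $F$.

\smallskip
\emph{Case} (1). We must represent the form $\pm cF_{H^*}$, which is nonnegative on the whole complement of $H^*$. We may thus assume that $H^*$ is the only hole. Call the form $F$ again, let $d$ be its degree, and put $z=1$. The order $N$ of $F$ as a power series in $t,y$ equals $\nu_{v^*}(F)$, and is even.

If $N\ge d$, apply Lemma \ref{conic}. By \eqref{dom} at $v^*$, the coefficient of $y^i$ in each summand has value at least $N-i\ge0$. So the summands are terms.

If $N<d$, write $F=W_0W$, where $W_0$ is monic and collects the roots of value at least $1$. Put $j=\nu(W(0))=N-\deg W_0$ and perturb by $y^j/W$. By its Newton polygon, the new form is $\pm W_1W_2$, where $W_1$ is monic of degree $N$ with roots of value at least $1$, and the reduction of $W_2$ is positive at $P$. The preceding paragraph applies to $\pm W_1$. Let $q$ be the quadratic form, or product of two linear forms, which defines $H^*$ on the positive side. Its reduction is a negative multiple of $y^2$. For a small real $\eta>0$, $W_2$ is positive on $\{q+\eta z^2\ge0\}$, a set with infinitely many residues. So $W_2$ is a sum of terms too. This finishes the two-sided case.

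\smallskip
\emph{The one-sided case.} Put $t=s^2$. Both sides over $\R((s))$ are copies of the original side. A representation $F=\sum\gamma(p_0+sp_1)^2$, with $p_0,p_1$ over $A$, yields $F=\sum\gamma(p_0^2+tp_1^2)$. This settles the unpinched case and case (3).

In case (2) the large hole is $\{q_2<0\}$, say, with endpoints of value $1/2$. If no other hole has an endpoint of value $1/2$, the substitution leads to case (1). Otherwise a second hole $\{q_1<0\}$ is the interval between two conjugate points of value $1/2$, and there is no room for a third.

In this last situation put $z=1$ and $Y=q_1$. Then $y,Y$ are local parameters of $\R[[t,y]]$, and $L$ is given by $0\le Y\le\psi(y)$, where $\psi$ has even order $2n$. Give $y$ and $Y$ the weights $1$ and $2n$. Let $W\in A[y]$ be the product of the monic irreducible factors of $F$ whose roots have residue $P$ and satisfy $\nu(Y)<2n\,\nu(y)$. The initial form of $W$ is a multiple of some $y^j$. The other factors of $F$, including $t$, have even weight. So does $F$, since it is nonnegative on both halves of each curve $Y=\theta\psi(y)$, $0<\theta<1$. Thus $j=2ni+l$ with $l$ even and $0\le l<2n$.

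If $W\ne1$, divide $m=y^lY^i+Y^{i+1}$ by $W$ in $A[y]$, say $m=\mu W+m_0$, and perturb by $m_0/W$. This replaces $W$ by $(1\mp\eps\mu)W\pm\eps m$, whose Newton polygon in $y,Y$ is spanned by $y^j$, $y^lY^i$ and $Y^{i+1}$. Now on each branch of $F$ at $P$ other than $t=0$, either $Y/y^{2n}$ is finite or $Y/y^l$ is a unit. As the exponents are even, no irreducible factor has roots in the closures of both holes. Up to a square, $F$ is therefore a product $F_1F_2$ of forms of even degree with $F_i\ge0$ on $\{q_i\ge0\}$. Both factors are covered by the cases already proved. \qed

\section{Proof of necessity in Theorem \ref{main}}\label{nec}

Assume that $K$ contains a half-strip and that $T_S$ is saturated. If $0\le\tau\le f$ on $K$, then $\deg\tau\le\deg f$. So each summand in a representation of $f$ has degree at most $\deg f$.

\smallskip
\emph{Condition} (A). Degree $0$ shows that $S\cap\R[x]$ generates $\psd(U)$. Suppose that $U$ is unbounded. Then $K$ contains a region $\varphi(x)\le y\le\psi(x)$ over a half-line, with $\varphi<\psi$ semialgebraic. The functions $\varphi$, $\psi$ and $1/(\psi-\varphi)$ have polynomial growth. Lagrange interpolation in $y$ therefore bounds the total degree of each summand in terms of the total degree of $f$. In other words, $T_S$ is stable. But a finitely generated stable preordering with $\dim K\ge2$ is never saturated \cite[Th.~5.4]{S2}.

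\smallskip
For $c\in U$, define $t$ and the fibre $L$ of $\overline K$ as in Section \ref{sat}.

\begin{lem}\label{approx}
Let $h\in A[y]$ have degree at most $d$ and be nonnegative at the finite points of $L$. Suppose that $d$ is even, or that $d=1$ and $S$ has a linear member $g$. Then $h$ is a $t$-adic limit of elements of $\psd(K)$ of degree at most $d$.
\end{lem}

\begin{proof}
For even $d$ put $w=(1+y^2)^{d/2}$ and $\alpha=1$. For $d=1$ put $w=1+g$, and let $\alpha$ be the leading coefficient of $g$. Then $|\alpha y^i|\le Cw$ on $K$ for $i\le d$. Given $N$, approximate $h$ to high order by a polynomial $h_1$ of degree at most $d$ which is divisible by the part of $\alpha$ prime to $t$. Then $h_1+t^{2N}w\ge0$ on $L$, and hence on $K$ near $x=c$. Away from $x=c$, the quotient $h_1/w$ is bounded on $K$. So $h_1+C't^{2N}w\in\psd(K)$ for large $C'$.
\end{proof}

\emph{Condition} (B). Take $c\in U$ generic. Let $\mathcal C$ be the cone of real quadratic forms generated by the squares and by the $\gamma(c,y)$, where $\gamma$ runs over the products of members of $S$ with $\deg\gamma\le2$. It is closed, being a finite sum of closed cones inside a pointed closed cone. By Lemma \ref{approx}, it contains every form positive on the closure of $K(c)$ in $\P^1(\R)$. So it contains every form nonnegative there.

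A form vanishing at both ends of a complementary arc is extremal, and is therefore proportional to some $\gamma(c,y)$. A product of linear members cannot define a bounded gap. This proves (B) for even $S$, and for the bounded gaps when $S$ is odd. In the odd case, taking $c$ under the half-strip also shows that $S$ has a linear member. By Lemma \ref{approx} with $d=1$, the closed cone generated by $1$ and the linear members at $x=c$ contains $y-\min K(c)$ and $\max K(c)-y$, whenever these exist. These are extremal, and (B) follows.

\smallskip
\emph{Condition} (E), \emph{and} (C) \emph{for reducible $g$}. Let $S$ be odd, with linear member $\alpha y+\beta$, and let $c\in\C\setminus U$. Write $\alpha=\alpha_1\alpha_2$, where all zeros of $\alpha_1$ and no zeros of $\alpha_2$ lie in $U$. For small $\eps>0$, the polynomial $(\alpha_2+\eps)\alpha_1y$ is bounded below on $K$, and its leading coefficient is nonzero at $c$. Adding a constant and representing the result, we find a linear member whose leading coefficient is nonzero at $c$.

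Let $g=\ell\ell'$ be active and reducible. Since $\ell$ vanishes on an arc of $K$, every nonnegative multiple of $\ell$ of degree at most $2$ has the form $\lambda\ell^2+\mu g$ with $\lambda,\mu\in\psd(U)$. Suppose that the curve $\ell=0$ misses $\overline K$ over an interval of $U$. Then $\ell^2+\mu g\ge0$ on $K$ for a polynomial $\mu$ which is slightly negative somewhere in that interval, a contradiction. The same applies to $\ell'$. So $g$ defines a gap almost everywhere on $U$.

Suppose that the discriminant of $g$ has an irreducible factor $\pi$ with no zero in $U$. Then $\pi$ divides $\lambda\ell+\mu\ell'$ for some $\lambda,\mu\in\R[x]$, not both divisible by $\pi$. Adding large multiples of $\pi$, we make $\lambda/\pi$ and $\mu/\pi$ positive on $U$. The nonnegative polynomial $(\lambda\ell^2+\mu g)/\pi$ gives a contradiction again.

\begin{lem}\label{rigid}
Suppose that a quadratic $g\in S$ defines a gap on one side of $c$, and that as a form $g=\ell\ell'$ over $A$. Let $h$ be a quadratic form over $A$ which is divisible by $\ell$ and nonnegative on $L$. Then $h=\lambda\ell^2+\mu g$, where $\lambda,\mu\in A$ are nonnegative on each side which meets $L$.
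\end{lem}

\begin{proof}
Represent approximations to $h$ from Lemma \ref{approx}, and evaluate at the root of $\ell$, which lies in $L$. Every summand tends to $0$ there. Neither $z$ nor any member of $S$ other than $g$ vanishes at this root. So $h$ is a limit of forms $\lambda_N\ell^2+\mu_Ng$ with nonnegative $\lambda_N,\mu_N\in A$. These coefficients converge, because $\ell^2$ and $g$ are independent over $k$.
\end{proof}

\emph{Condition} (C). Let $c$ be interior to $U$, and let $g$ define a gap on the positive side. If $g$ does not split over $A$, it is positive definite on the negative side. Suppose that $g=\ell\ell'$ and that the root of $\ell$ is not in $L$ on the negative side. Then $\ell^2+t^jg\ge0$ on $L$ for large odd $j$, contrary to Lemma \ref{rigid}. So both roots lie in $L$ on the negative side. By (B), and since $S$ is reduced, $g$ defines a gap there.

\smallskip
\emph{Condition} (D). Let $P$ be a pinch point, and choose coordinates on $\P^1_A$ with $P$ at $y=0$. Consider the complementary arc of $L$ on the positive side which contains all residues other than $P$.

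Suppose first that its endpoints are rational. It is then $\{\ell\ell'<0\}$, where $\ell\ell'$ comes from a quadratic $g\in S$, or else $\ell,\ell'$ come from $1$ and the linear members of $S$. Multiplying by positive units and adjusting $z$, we may assume that $\ell+\ell'=t^jz$ with $j\ge1$.

Assume that $c$ is an endpoint of $U$ or that $j$ is even. In the quadratic case, $\ell z=t^{-j}(\ell^2+g)$ is nonnegative on $L$, which contradicts Lemma \ref{rigid}. In the linear case, $z=t^{-j}(\ell+\ell')$ corresponds to a polynomial of degree at most $1$ which is nonnegative on $L$. By Lemma \ref{approx}, one of the linear forms coming from $1$ and the linear members is nonzero at $P$. So (D)(3) holds.

Now let $c$ be interior to $U$ and $j$ odd, and suppose that (D)(1) fails. Put $z=1$. Then $y/t$ has finitely many residues $s_1,\dots,s_n$ on $L$, and they divide $L$ into clusters. Let the $i$-th cluster have extreme points $a_i,b_i$ on the positive side and $a_i',b_i'$ on the negative side, ordered by $y/t$. If $j=1$, the vertex $y/t$ is balanced and each cluster lies between two rational holes. If $j>1$, there is one cluster, and each linear form bounding it bounds $y/t$ in the same sense on both sides. In either case \eqref{horn} applies in the coordinate $y/t$. So $\delta_i=\nu(b_i-a_i)$ is odd, at least $3$, and less than $\nu(a_i-a_i')$ and $\nu(b_i-b_i')$.

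Put $e_i=1$, except that $e_1=2$ if $n$ is even. Then $N=\sum e_i$ and $M_i=N+e_i(\delta_i-1)$ are odd. For $\theta\in\R$ put
\[
\Pi=\prod_i(y-a_i)^{e_i},\qquad F_\theta=\theta\,\Pi+\sum_i\pm\, t^{e_i\delta_i-1}\frac{\Pi}{(y-a_i)^{e_i}} .
\]
On the $i$-th cluster the $i$-th summand has the even value $M_i-1$ and dominates everything else. Choose its sign to make it positive there. Approximate $F_\theta$ closely, as a form of degree $N+1$, by Lemma \ref{approx}. The approximation is a sum of forms $\tau=\gamma p^2$, with $\gamma$ in a finite set independent of $\theta$. Each $\tau$ has value at least $M_i-1$ on the $i$-th cluster.

Suppose that $\tau$ has order $o\le N$ at $P$, with initial form $t^o\varphi(y/t)$. Since $o<M_i-1$, we have $\varphi(s_i)=0$ for every $i$. If $s_i$ is a simple root, Hensel's Lemma gives $\zeta\in A$ such that $\tau/(t^{o-1}(y-\zeta))$ has constant nonzero residue on the cluster. Then $\tau$ has value at most $o-1+\delta_i$ at $a_i$ or at $b_i$, which is impossible if $e_i=2$. Hence $o=N$, and $s_i$ has multiplicity exactly $e_i$.

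It follows that $\gamma$ has odd order. Since $\gamma\ge0$ on both sides, its initial form vanishes at every $s_i$. So its order is at least $n$, and $p$ is a unit at $P$. Take $\zeta$ as above for $i=n$. If $\nu(a_n-\zeta)\ge\delta_n$, then $\gamma$ has the odd value $N-1+\delta_n$ at $a_n$ or at $b_n$, and is negative at $a_n'$ or at $b_n'$. Therefore $\nu(\gamma(a_n))\le M_n-1$.

The leading coefficient of $F_\theta(a_n)$ does not depend on $\theta$. So evaluation at $a_n$ bounds $\sum p(P)^2$, taken over the summands of order $N$, independently of $\theta$. But the initial forms of these summands add up to that of $\theta\,\Pi$. This is absurd for large $\theta$.

Finally, suppose that the endpoints of the arc are not rational. Completing the square, we see that it is defined by a positive unit times $\eta t^{2j+1}-y^2$, where $\eta$ is a positive unit. So $c$ is an endpoint of $U$. If $j=0$, then (D)(2) holds. If $j\ge1$, argue as above with $F_\theta=t^j+\theta y$, regarded as a quadratic form. Evaluation at the two endpoints shows that each summand $\gamma p^2=\tau_0+\tau_1y+\tau_2y^2$ has $\nu(\tau_0)\ge j$. If $\tau_1$ is a unit, then $p$ is a unit at $P$, and nonnegativity at both endpoints forces $\nu(\tau_0)=j$. Thus $\sum p(P)^2$, taken over these summands, is again bounded. So is the coefficient $\theta$ of $y$, a contradiction. \qed

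\section{Concluding Remarks}

1. The proof of sufficiency controls degrees. Under (A)--(E), every $f\in\psd(K)$ has a representation whose summands have degree in $y$ at most $\deg f$, or at most $\deg f+1$ when $S$ is even and $\deg f$ is odd. This applies in particular to the two compact examples from \cite{CKM} mentioned in the Introduction.

2. Theorem \ref{main} falls short of a criterion for every finite $S\subseteq\R[x,y]$. Without a half-strip, high powers of $y$ can cancel, and (A)--(E) are no longer necessary: the unit disc with its single generator is saturated \cite{S3} but violates (A). We do not classify the unbounded sets which contain no half-strip in any direction.

3. Sets with lower-dimensional parts are not treated here. Neither are nonreduced systems of generators, except in Corollary \ref{convex}. For nonreduced systems, (A) and (B) remain necessary when $K$ contains a half-strip.

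\end{document}
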